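# Bernoulli numbers from the remainders of one integer: a short proof of Harvey's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harvey proved that the Bernoulli number $B_n$ can be computed in $n^{4/3+o(1)}$ bit operations, with a precise time–space tradeoff. We give a shorter proof whose algorithm uses only integer arithmetic. It assembles $B_n$ from the remainders of a single integer modulo the numbers $pX-2j$, where $X$ is a power of two. The proof gives the whole tradeoff, including the logarithmic factors. It also lowers Harvey's best running time by a factor $\log^{1/3+o(1)}n$, and it applies to the Euler numbers.

## 1. Introduction

The Bernoulli numbers are defined by $x/(e^x-1)=\sum_{n\ge0}B_nx^n/n!$. Time and space mean bit operations and bits on a deterministic multitape Turing machine.

### Previous results

The classical algorithm based on the Euler product for $\zeta(n)$ computes $B_n$ in time $n^{2+o(1)}$, as does Harvey's multimodular algorithm [H10]. Brent and Harvey [BH] compute all of $B_0,\dots,B_n$ in time $n^2\log^{2+o(1)}n$. The first subquadratic bound was the following.

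**Theorem 1** (Harvey [H14]). *Uniformly for $1/3\le\alpha\le1/2$, the number $B_n$ can be computed in time $n^{1+\alpha}\log^{4-\alpha+o(1)}n$ and space $O(n^{2-2\alpha}\log^{1+2\alpha}n)$.*

Johansson [J21, J26] later gave analytic algorithms with time $n^{3/2+o(1)}$ and, in [J26], space $O(n\log n)$. They also cover the Euler numbers, but do not reach the exponent $4/3$. To my knowledge, Harvey's is the only previous proof of Theorem 1.

Harvey also sketches a separate refinement with time $n^{3/2}\log^{3+o(1)}n$ and space $O(n\log n)$ [H14, Remark 4]. That refinement is not part of Theorem 1 and is not treated here.

### The result

**Theorem 2.** *Given integers $n,s$ with $n^{1/2}\le s\le n^{3/4}$, one can compute $B_n$ in lowest terms in time*
$$
\Bigl(\frac{n^2\log^4 n}{s}+s^2\log^2 n\Bigr)\log^{o(1)}n
$$
*and space $O(s^2\log n)$. Both bounds are uniform in $s$.*

To deduce Theorem 1, take $s=\lceil n^{1-\alpha}\log^\alpha n\rceil$. This is in the permitted range once $n$ exceeds a constant independent of $\alpha$. Since $s^3=O(n^2\log n)$, the first term of the time bound dominates. Substituting for $s$ gives exactly the time and space of Theorem 1, uniformly in $\alpha$.

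The choice $s=\lceil(n\log n)^{2/3}\rceil$ gives time $n^{4/3}\log^{10/3+o(1)}n$. The best time in Theorem 1 is $n^{4/3}\log^{11/3+o(1)}n$.

### What is new and what is borrowed

We keep Harvey's strategy: truncate a multiplication formula modulo $p^s$, and use the same coefficients for every prime $p$. We prove the congruence directly and use no result of [H14].

The core of Harvey's proof is an eight-step procedure [H14, Proposition 5]. It evaluates a polynomial at the points $j/p$ in an auxiliary ring $\mathbf Z/2^M\mathbf Z$, using a space-efficient form of fast multipoint evaluation. The new step is to replace this evaluation by the one-line congruence
$$
H(u,p)\equiv p^s\,H(X,1)\pmod{pX-u},
$$
valid for every homogeneous $H\in\mathbf Z[x,y]$ of degree $s$. All the values we need then come from remainders of the one integer $H(X,1)$.

This removes polynomial arithmetic and the auxiliary ring. The proof also does without Genocchi polynomials, Euler's formula for $\zeta(2k)$, the von Staudt–Clausen theorem, the prime number theorem and fast Chinese remaindering, all of which are used in [H14].

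Packing coefficients into an integer is Kronecker's substitution. The remainder tree, described in full below, is due to Borodin and Moenck [BM]; see also [Be]. Working in short blocks to save space is a known device (compare [GS, Lemma 2.1]). Here it also accounts for the gain in time.

## 2. Standard tools

We use three facts.

**(T1) Integer arithmetic.** Integers of at most $b$ bits can be added, multiplied and divided with remainder in time $b\log^{1+o(1)}b$. An extended gcd costs a further factor $O(\log b)$. The standard algorithms (Schönhage–Strassen multiplication, Newton division and the half-gcd) do this in space $O(b)$. See [BZ, Be] for these algorithms.

**(T2) Chebyshev's bound.** The $r$-th prime is $O(r\log r)$ [HW, Theorem 9].

**(T3) The quadratic algorithm.** The first $s$ tangent numbers, that is, the odd-order derivatives of $\tan x$ at $0$, can be computed in time $s^2\log^{2+o(1)}s$ and space $O(s^2\log s)$ [BH, Theorem 1].

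Harvey's proof also uses the algorithm behind (T3). It amounts to one large division, and the appendix proves the case we need in a few lines.

## 3. The formula

Define the signed tangent numbers $t_k$ by
$$
f(x)=\frac{2}{1+e^{2x}}=1-\tanh x=\sum_{k\ge0}t_k\frac{x^k}{k!}.
$$
We have $t_0=1$ and $t_1=-1$. The equation $f'=(f-1)^2-1$ gives
$$
t_{k+1}=\sum_{0<i<k}\binom ki t_it_{k-i}\qquad(k\ge1).
$$
By induction,
$$
t_k\in\mathbf Z,\qquad |t_k|\le k!. \tag{1}
$$
Comparing coefficients in $xf(x)=\dfrac{2x}{e^{2x}-1}-\dfrac{4x}{e^{4x}-1}$ gives
$$
B_n=\frac{n\,t_{n-1}}{2^n-4^n}\qquad(n\ge1). \tag{2}
$$
So it suffices to compute the integer $t_{n-1}$.

Fix integers $1\le s<n$ and put
$$
m=n-1,\qquad \ell=\lceil\log_2n\rceil,\qquad X=2^{3s\ell},\qquad A=\sum_{k=0}^{s}\binom mk t_k\,X^{s-k}.
$$
Write $\langle a\rangle_q$ for the residue of $a$ modulo $q$ in $(-q/2,q/2]$, and let $0^0=1$.

**Lemma 3.** *For every odd $p$ with $3\le p\le n/2$,*
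$$
t_m\equiv\sum_{j=0}^{p-1}(-1)^j\,(2j)^{m-s}\,\bigl\langle p^sA\bigr\rangle_{pX-2j}\pmod{p^s}. \tag{3}
$$

*Proof.* Since $p$ is odd, summing a geometric progression gives
$$
f(x)=\sum_{j=0}^{p-1}(-1)^je^{2jx}f(px). \tag{4}
$$
Compare the coefficients of $x^m/m!$, and drop the terms with $k>s$:
$$
t_m=\sum_{j=0}^{p-1}(-1)^j\sum_{k=0}^{m}\binom mk t_k\,(2j)^{m-k}p^k
\equiv\sum_{j=0}^{p-1}(-1)^j(2j)^{m-s}H(2j,p)\pmod{p^s},
$$
where $H(x,y)=\sum_{k=0}^s\binom mk t_k\,x^{s-k}y^k$. Since $H$ is homogeneous and $A=H(X,1)$,
$$
p^sA=H(pX,p)\equiv H(2j,p)\pmod{pX-2j}.
$$
By (1), $\bigl|\binom mk t_k\bigr|\le n^k$. Both $2j$ and $p$ are at most $n$, and $X\ge n^{3s}$. Hence
$$
|H(2j,p)|\le n^s\sum_{k=0}^sn^k\le2n^{2s}\le X,
\qquad
pX-2j\ge3X-n>2X.
$$
Therefore $H(2j,p)=\langle p^sA\rangle_{pX-2j}$. ∎

## 4. Proof of Theorem 2

We may assume that $n$ exceeds a suitable absolute constant. All integers below have $n^{O(1)}$ bits. By (T1), an arithmetic operation on $b$-bit integers therefore takes time $O(\lambda b)$, where $\lambda=\log^{1+o(1)}n$ depends only on $n$. Put $S=s^2\ell$, so that $A$ has $O(S)$ bits.

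**The primes.** Let $r=\lceil4n/s\rceil$, so that $4n^{1/4}\le r\le5n^{1/2}$. Let $p_1<\dots<p_r$ be the first $r$ odd primes. By (T2), $p_r=O(r\ell)$. Thus $p_r\le n/2$, and trial division finds these primes in negligible time $n^{1+o(1)}$ and space $O(r\ell)$. Moreover,
$$
(p_1\cdots p_r)^s\ge(r!)^s\ge(r/e)^{rs}\ge(n^{1/4})^{4n}=n^n>2|t_m|. \tag{5}
$$
So the congruences (3) for these primes determine $t_m$. We evaluate and combine them in three steps.

**Step 1: form $A$.** Compute $t_0,\dots,t_s$ by (T3). The recurrence $\binom m{k+1}=\binom mk\frac{m-k}{k+1}$ then gives all the numbers $\binom mk t_k$, $k\le s$, in $O(s)$ operations on $O(s\ell)$-bit integers. These numbers are smaller than $X$ in absolute value. Write the positive and the negative ones in their base-$X$ positions in two separate integers, and subtract to obtain $A$.

This takes time $s^2\log^{2+o(1)}n$ and space $O(S)$.

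**Step 2: evaluate the sums (3).** Run through the pairs $(p,j)$ with $p\in\{p_1,\dots,p_r\}$ and $0\le j<p$ in lexicographic order. Take them in blocks of $K=\lfloor s/\ell\rfloor$ pairs; the last block may be shorter.

For each block, place its moduli $pX-2j$ at the leaves of a balanced binary tree. Label each inner node with the product of its children. Reduce $A$ modulo the root. Then descend the tree, reducing the remainder at each node modulo each of its children. At the leaves this gives $A\bmod(pX-2j)$.

Each modulus has at most $4s\ell$ bits, so each of the $O(\ell)$ levels has at most $4s\ell K\le4s^2$ bits. Thus the whole tree, like $A$, has $O(S)$ bits. The operands of all these multiplications and divisions have total length $O(S)$, so the time is $O(\lambda S)$ and the space is $O(S)$. Each level is produced by a sequential scan of an adjacent level, so no random access is needed.

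Next, for each pair in the block, compute $p^s$ and $(2j)^{m-s}\bmod p^s$ by repeated squaring. Obtain $\langle p^sA\rangle_{pX-2j}$ from the remainder at the leaf. Add the resulting term of (3) to a running sum modulo $p^s$, which is carried into the next block if necessary. This takes $O(\ell)$ operations on $O(s\ell)$-bit integers per pair, hence time $O(\lambda Ks\ell^2)=O(\lambda S)$ per block.

There are at most $rp_r=O(n^2\ell/s^2)$ pairs, and so $O(1+n^2\ell^2/s^3)$ blocks. The blocks reuse the same space, and their total time is
$$
O\Bigl(\lambda S\Bigl(1+\frac{n^2\ell^2}{s^3}\Bigr)\Bigr)
=O\Bigl(\lambda s^2\ell+\frac{\lambda n^2\ell^3}{s}\Bigr). \tag{6}
$$

**Step 3: combine the residues.** During Step 2, maintain $z=t_m\bmod Q$, starting from $z=0$ and $Q=1$. Whenever a sum $y=t_m\bmod p^s$ is completed, set
$$
z\leftarrow z+Q\cdot\bigl((y-z)Q^{-1}\bmod p^s\bigr),\qquad Q\leftarrow Qp^s.
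$$
At the end, $t_m=\langle z\rangle_Q$ by (5). Formula (2) and one gcd give $B_n$ in lowest terms.

The integers in this step have $O(rs\ell)=O(n\ell)$ bits, which is $O(S)$ because $s^2\ge n$. By (T1), each of the $r$ updates and the final conversion takes time $O(\lambda n\ell^2)$. The total is $O(\lambda n^2\ell^2/s)$, which is absorbed by (6).

The whole algorithm uses space $O(S)=O(s^2\log n)$. Since $\lambda=\log^{1+o(1)}n$, the cost of Step 1 together with (6) is the time claimed. No implied constant or $o(1)$ term depends on $s$. This proves Theorem 2, and hence Theorem 1. ∎

**Remark (Euler numbers).** Define $E_k$ by $1/\cosh x=e^xf(x)=\sum_kE_kx^k/k!$. Multiplying (4) by $e^x$ shows that Lemma 3 holds for $E_m$, with the same $A$ and with $2j+1$ in place of $2j$ throughout. The size estimates are unchanged because $2j+1<n$. Also, $E_m=\sum_k\binom mk t_k$ is an integer with $|E_m|\le e\cdot m!<n^n/2$, so (5) still applies.

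The Euler numbers can therefore be computed within the same bounds, in particular in time $n^{4/3+o(1)}$. Johansson [J21, J26] obtained the exponent $3/2$ for them and suggested that Harvey's method might extend in this way.

## Appendix: the initial table by one division

We show that $t_0,\dots,t_s$ can be computed in time $O(\lambda S)$ and space $O(S)$, which is all that Step 1 needs from (T3). The method is that of [BH].

For $0\le k\le s$, let $u_k$ and $v_k$ be the coefficients of $x^k$ in $s!\,f(x)$ and $s!\,(1+e^{2x})$, respectively. They are integers with $|u_k|\le s!$, $v_k>0$ and $\sum_kv_k<9\,s!$. Put
$$
U=\sum_{k=0}^su_kX^{s-k},\qquad V=\sum_{k=0}^sv_kX^{s-k}.
$$
Since $f(x)(1+e^{2x})=2$, multiplying out gives
$$
UV=2\,(s!)^2X^{2s}+\sum_{i=0}^{s-1}w_iX^i,\qquad |w_i|\le9\,(s!)^2.
$$
As $V\ge2\,s!\,X^s$, it follows that
$$
\Bigl|U-\frac{2\,(s!)^2X^{2s}}V\Bigr|\le\frac{9\,s!}X<\frac12.
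$$
So one rounded division of $O(S)$-bit integers gives $U$. Its base-$X$ digits, taken in $(-X/2,X/2]$, are the $u_k$. Forming the $v_k$ and recovering the $t_k=u_k\,k!/s!$ take $O(s)$ operations on $O(s\ell)$-bit integers. ∎
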